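\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\vpsi}{\bar\psi}
\newcommand{\sip}{\sigma^{\mathrm p}}
\newcommand{\lwc}{\to_{\mathit{lwc}}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

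\begin{document}

\title{The Bethe prediction with and without uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free energy density of permissive factor models on uniformly sparse graphs converging locally to a random tree. We bound its distance from the Bethe functional, at any fixed point of belief propagation, by a quantity defined on the limiting tree which vanishes when the Gibbs measure is unique. Uniqueness at a single parameter value therefore implies the Bethe prediction. This removes the interpolation path, the regularity condition on the messages and the exponential moment condition from a theorem of Dembo, Montanari and Sun.

We then ask whether the Bethe prediction is at least an upper bound when uniqueness fails. We show that it is not, for \emph{every} supercritical Galton--Watson limit other than a regular tree, in particular for the limit of every supercritical sparse Erd\H os--R\'enyi graph. For a suitable strictly positive pair interaction, any graph sequence with such a limit can be rewired in a small fraction of its edges, keeping the limit, so that its free energy exceeds every Bethe value by a constant times the logarithm of the alphabet size. This order is the largest possible.
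\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $\X$ of spins and a \emph{specification}, consisting of a symmetric function $\psi:\X^2\to[0,\infty)$ and a function $\vpsi:\X\to(0,\infty)$. The associated \emph{factor model} on a finite graph $G=(V,E)$ has partition function
\[
Z_G=\sum_{\sigma\in\X^V}\ \prod_{(uv)\in E}\psi(\sigma_u,\sigma_v)\prod_{v\in V}\vpsi(\sigma_v).
\]
We always assume the specification to be \emph{permissive}: some spin $\sip$ has $\psi(\sip,\sigma)>0$ for all $\sigma$. For possibly random graphs $G_n$ on $n$ vertices, put $\phi_n=n^{-1}\E\log Z_{G_n}$. When $G_n$ converges locally to a tree, the cavity method proposes a value for $\lim\phi_n$, called the \emph{Bethe prediction}.

The prediction was proved for the ferromagnetic Ising model by Dembo and Montanari \cite{DM}. A theory for general specifications and general limiting trees is due to Dembo, Montanari and Sun \cite{DMS}. Their interpolation theorem \cite[Theorems 1.15 and 1.16]{DMS} computes the \emph{increment} of $\lim\phi_n$ along a path of specifications, under three hypotheses. The Gibbs measure on the tree must be unique along the whole path. The messages must be continuous along it, with deterministically bounded variation. Finally, if $\psi$ has zeros, the degree must have all exponential moments, or satisfy a weaker substitute involving the messages. To obtain $\lim\phi_n$ itself, the path must lead to a point where this limit is already known.

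Later work has dealt with particular models, with particular graphs, or with stronger mixing conditions. For regular limits the prediction holds for two-spin models on bipartite graphs \cite{SS}, and for ferromagnetic Potts and random-cluster models \cite{DMSS,BBC1,CH,BBC2}. Austin and Podder \cite{AP} identify the limiting entropy on regular tree-like graphs under strong spatial mixing, and Montanari and Ren \cite{MR} treat Ising models under a spectral condition. Much more is known for random graph ensembles; see \cite{BCO,CP}. In particular, on uniformly random regular graphs the Bethe prediction is an upper bound for every permissive model \cite{DMSS}.

We first show that uniqueness for the given specification is enough, with no further hypothesis. This follows from an error bound which is valid whether or not uniqueness holds. One cannot expect equality in general, since frustration can push $\phi_n$ below the prediction. The natural unconditional statement is the inequality
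\begin{equation}\label{e:conj}
\limsup_{n\to\infty}\phi_n\le\text{the largest value of the Bethe functional on the limiting tree}.
\end{equation}
Our second result decides, for each Galton--Watson limit that is not a regular tree, whether \eqref{e:conj} holds for all specifications and all graph sequences. It does so only when the tree is finite.

\subsection{Local weak convergence and the Bethe functional}

We use the setting of \cite{DMS}. Write $\pd v$ for the set of neighbors of $v$, and $D_v=|\pd v|$. Let $\mu$ be a law on rooted, locally finite trees $(T,o)$, and let $I_n$ be a uniform vertex of $G_n$. The notation $G_n\lwc\mu$ means that each ball of fixed radius about $I_n$ converges in law to the corresponding ball in $T$, and that the degrees $D_{I_n}$ are uniformly integrable. Then $\E_\mu D_o<\infty$, and $\mu$ is unimodular, that is, it satisfies the mass-transport principle. We recall that under a unimodular law, a property holding a.s.\ at the root holds a.s.\ at all vertices \cite{AL}. For an edge $(xy)$ of $T$, let $T_{x\to y}$ be the component of $x$ in $T\setminus(xy)$, rooted at $x$.

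A \emph{message} is a probability vector on $\X$. For messages $g,g'$ put
\[
\psi g(\sigma)=\sum_{\sigma'}\psi(\sigma,\sigma')g(\sigma'),\qquad \ip g{g'}=\sum_\sigma g(\sigma)\,\psi g'(\sigma).
\]
Belief propagation acts on families of messages indexed by directed edges, by
\[
(\BP h)_{x\to y}(\sigma)\propto\vpsi(\sigma)\prod_{v\in\pd x\setminus y}\psi h_{v\to x}(\sigma).
\]
Let $\mathcal H^\star_\mu$ be the set of measurable functions $(T,x\to y)\mapsto h_{x\to y}$ such that $\BP h=h$ a.s. The \emph{Bethe functional} is
\[
\Phi_\mu(h)=\E_\mu\Big[\Phi_o^{\mathrm{vx}}(h)-\frac12\sum_{j\in\pd o}\log\ip{h_{o\to j}}{h_{j\to o}}\Big],\qquad
\Phi^{\mathrm{vx}}_v(h)=\log\sum_\sigma\vpsi(\sigma)\prod_{j\in\pd v}\psi h_{j\to v}(\sigma).
\]
It is finite on $\mathcal H^\star_\mu$ by Lemma \ref{l:int}.

To refute \eqref{e:conj} we give its right side a generous meaning. A \emph{belief field} is a random marking of $T\sim\mu$ by laws $b_v$ on $\X$ and laws $b_{uv}$ on $\X^2$, $(uv)\in E(T)$, such that $b_{uv}$ has marginals $b_u,b_v$ and the marked tree is unimodular. The marks need not be functions of $T$. Writing $H$ for entropy and $I$ for mutual information, set
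\begin{equation}\label{e:plus}
\Phi^+_\mu=\sup_b\,\E\Big[b_o(\log\vpsi)+H(b_o)+\frac12\sum_{j\in\pd o}\big\{b_{oj}(\log\psi)-I(b_{oj})\big\}\Big].
\end{equation}
Restricting to marks which are functions of $T$ gives the variational problem of \cite[Theorem 1.18]{DMS}. In particular $\Phi_\mu(h)\le\Phi^+_\mu$ for all $h\in\mathcal H_\mu^\star$, by \cite[Lemma 3.1]{DMS}. The additional randomness allows for symmetry-breaking solutions, such as the staggered ones on bipartite graphs.

\subsection{Results for general factor models}

Let $S^0_{x\to y}$ be the set of all messages, and define recursively
\[
S^{r+1}_{x\to y}=\big\{(\BP g)_{x\to y}:\ g_{v\to x}\in S^r_{v\to x}\text{ for all }v\in\pd x\setminus y\big\}.
\]
These compact sets decrease to a set $S_{x\to y}$, consisting of the messages that can be produced by boundary conditions at infinity. For $h\in\mathcal H_\mu^\star$, let $\omega^+_{xy}(h)$ and $\omega^-_{xy}(h)$ be the maximum and the minimum of
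\begin{equation}\label{e:cross}
\log\frac{\ip g{g'}\,\ip{h_{x\to y}}{h_{y\to x}}}{\ip g{h_{y\to x}}\,\ip{h_{x\to y}}{g'}}
\end{equation}
over $g\in S_{x\to y}$ and $g'\in S_{y\to x}$. Since $h_{x\to y}\in S_{x\to y}$, we have $\omega^-_{xy}\le0\le\omega^+_{xy}$. Both vanish if either of the two sets is a singleton.

\begin{thm}\label{t:main}
For any permissive specification, any $G_n\lwc\mu$ and any $h\in\mathcal H^\star_\mu$,
\[
\frac12\E_\mu\sum_{j\in\pd o}\omega^-_{oj}(h)\le\liminf_{n\to\infty}\phi_n-\Phi_\mu(h)\le\limsup_{n\to\infty}\phi_n-\Phi_\mu(h)\le\frac12\E_\mu\sum_{j\in\pd o}\omega^+_{oj}(h).
\]
In particular, suppose that the Gibbs measure on $T$ is unique for $\mu$-a.e.\ $T$. Then $\mathcal H^\star_\mu$ has exactly one element $h$, and $\phi_n\to\Phi_\mu(h)$.
\end{thm}

When $\psi>0$, the quantity \eqref{e:cross} is a mixed second difference of a smooth function. Hence $|\omega^\pm_{xy}|\le C_\psi\diam(S_{x\to y})\diam(S_{y\to x})$, and the error is quadratic in the influence of the boundary.

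As an example take the independent set model with fugacity $\lambda$, where $\X=\{0,1\}$, $\psi(\sigma,\sigma')=1-\sigma\sigma'$ and $\vpsi(\sigma)=\lambda^\sigma$. Let $h^0,h^1$ be the limits of the even iterates of $\BP$ started from the unoccupied and the occupied boundary. Let $\lambda_{c,\mu}$ be the infimum of those $\lambda$ at which they differ with positive probability. The next statement is \cite[Theorem 1.12]{DMS} without its assumptions on total variation or branching number.

\begin{cor}\label{c:is}
For the independent set model on $G_n\lwc\mu$, we have $\phi_n\to\Phi_\mu(h^0)$ at every $\lambda$ for which $h^0=h^1$ a.s. This includes every $\lambda<\lambda_{c,\mu}$.
\end{cor}

\subsection{Galton--Watson limits}

Let $(p_k)_{k\ge0}$ be a degree distribution with finite positive mean. In the \emph{unimodular Galton--Watson tree} the root has $k$ children with probability $p_k$, and every other vertex has $k-1$ children with probability proportional to $kp_k$. The tree is \emph{supercritical} if $\sum_kk(k-2)p_k>0$. We call it \emph{irregular} if $p_k>0$ for at least two positive values of $k$. The Poisson case is the limit of the sparse Erd\H os--R\'enyi graph.

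\begin{thm}\label{t:gw}
Let $\mu$ be an irregular supercritical unimodular Galton--Watson law, and let $\delta\in(0,1)$. There exist $c_0>0$ and strictly positive specifications, on arbitrarily large alphabets $\X$, with the following property. For every deterministic sequence $G^0_n\lwc\mu$ there are random graphs $G_n\lwc\mu$, differing from $G_n^0$ in at most $\delta n$ edges, such that
\[
\liminf_{n\to\infty}\phi_n\ \ge\ \Phi^+_\mu+c_0\log|\X|.
\]
\end{thm}

The order $\log|\X|$ cannot be improved. Indeed $Z_{G_n}$ is at most $|\X|^n$ times the weight of a ground state, and for $\psi>0$ a subsequential local limit of ground states defines a belief field of point masses. Thus $\limsup\phi_n\le\Phi^+_\mu+\log|\X|$.

An irregular Galton--Watson tree that is not supercritical is a.s.\ finite, so its Gibbs measure is unique. The two theorems therefore give a dichotomy.

\begin{cor}
For an irregular unimodular Galton--Watson law $\mu$ the following are equivalent.
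\begin{enumerate}
\item[(a)] $\mu$ is not supercritical.
\item[(b)] For all permissive specifications and all $G_n\lwc\mu$, $\phi_n\to\Phi_\mu(h)$ for some $h\in\mathcal H^\star_\mu$.
\item[(c)] For all positive specifications and all $G_n\lwc\mu$, $\limsup\phi_n\le\Phi_\mu^+$.
\end{enumerate}
\end{cor}

\begin{rmk}
Theorem \ref{t:gw} covers degree distributions arbitrarily close to a point mass, but we have not settled \eqref{e:conj} for the regular tree itself. Our specifications are built for the purpose, and they use the irregularity of $T$ to tell the neighbors of a vertex apart.
\end{rmk}

\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{s:cut} proves Theorem \ref{t:main} and Corollary \ref{c:is}, by interpolating in the graph with the specification held fixed.
\item Section \ref{s:code} constructs linear codes on graphs of large girth whose constraints have many dependencies.
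\item Section \ref{s:gw} proves Theorem \ref{t:gw}. We design a pair interaction whose ground states can carry such a code while its Bethe entropy stays bounded, and we plant the code in $G^0_n$.
\end{itemize}

\section{Bethe interpolation by cutting edges}\label{s:cut}

Multiplying $\psi$ or $\vpsi$ by a constant has asymptotically the same effect on $\phi_n$ as on $\Phi_\mu$. In this section we therefore assume $\psi,\vpsi\le1$, and we fix $a>0$ such that $\vpsi\ge a$ and $\psi(\sip,\cdot)\ge a$. Constants $C$ depend only on the specification.

\subsection{Preliminaries}

The normalizing constant in $(\BP g)_{x\to y}$ lies between $a^{D_x}$ and $|\X|$. Thus $\BP$ is continuous, and
\begin{equation}\label{e:lb}
\ip g{g'}\ge a^{D_x+1}/|\X|\qquad\text{for }g\in S^1_{x\to y}\text{ and any message }g'.
\end{equation}
Also $|\Phi^{\mathrm{vx}}_v(g)|\le C(D_v+1)$ for every family $g$. At a fixed point the edge terms obey a bound of the same kind, in place of the quadratic bound of \cite[Lemma 2.2]{DMS}.

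\begin{lem}\label{l:int}
If $\BP h=h$, then $0\le-\sum_{j\in\pd o}\log\ip{h_{o\to j}}{h_{j\to o}}\le CD_o$.
\end{lem}

\begin{proof}
Let $x_j(\sigma)=-\log\psi h_{j\to o}(\sigma)\in[0,\infty]$ and $\Lambda=\min_\sigma\sum_jx_j(\sigma)$. Taking $\sigma=\sip$ shows that $\Lambda\le D_o\log(1/a)$. By the fixed point equation,
\[
1\le\frac1{\ip{h_{o\to j}}{h_{j\to o}}}=\frac{\sum_\sigma\vpsi(\sigma)e^{-\sum_{i\ne j}x_i(\sigma)}}{\sum_\sigma\vpsi(\sigma)e^{-\sum_ix_i(\sigma)}}\le\frac{|\X|}a\exp\sum_\sigma t_j(\sigma),
\]
where $t_j(\sigma)=(\Lambda-\sum_{i\ne j}x_i(\sigma))_+$. Fix $\sigma$. Then $t_i\le x_i$ for all $i$, by the definition of $\Lambda$. If $t_j>0$ for some $j$, it follows that $\sum_it_i\le t_j+\sum_{i\ne j}x_i=\Lambda$. Hence $\sum_j\sum_\sigma t_j(\sigma)\le|\X|\Lambda$.
\end{proof}

\subsection{The interpolation}

We remove the edges one by one and put external fields in their place. Local surgery was used to compute free energies in \cite{BG,DMSS}. Here the fields are chosen so that, seen from any edge, the earlier operations amount to a boundary condition at a large distance.

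\begin{proof}[Proof of the inequalities in Theorem \ref{t:main}]
Fix integers $K,r,R\ge1$. Let $h^R_{x\to y}$ be the conditional expectation of $h_{x\to y}$ given the radius-$R$ neighborhood of the directed edge, under the edge-rooted version of $\mu$. We evaluate this local function on $G_n$ as well, using the uniform message for neighborhoods of $\mu$-probability zero. Put $k=\BP^rh^R$. Then $k_{x\to y}\in S^r_{x\to y}$, where on $G_n$ the sets $S^r$ are defined by the same recursion as on $T$. On $T$, martingale convergence and the continuity of $\BP$ give $k\to h$ a.s.\ as $R\to\infty$.

To \emph{cut} the edge $(xy)$ is to replace its factor $\psi(\sigma_x,\sigma_y)$ by $\psi k_{y\to x}(\sigma_x)\,\psi k_{x\to y}(\sigma_y)$. When all edges have been cut, the log-partition function is $\sum_v\Phi^{\mathrm{vx}}_v(k)$. Let $U_{xy}$ be the set of vertices at distance less than $r$ from $\{x,y\}$. Call $(xy)$ \emph{good} if $D_x,D_y\le K$ and $U_{xy}$ induces a tree.

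\emph{Step 1: good edges.} Cut the good edges in any order. Let $Z$ and $Z'$ be the partition functions just before and just after $(xy)$ is cut. Fix the spins outside $U_{xy}$, and sum over the spins inside, working towards $(xy)$. The results are
\[
w\ip g{g'}\quad\text{for }Z,\qquad w\ip g{k_{y\to x}}\ip{k_{x\to y}}{g'}\quad\text{for }Z',
\]
with the same $w\ge0$. The messages $g$ and $g'$, out of $x$ and $y$, are computed by the recursion $\BP$ with two modifications. An edge $v\to u$ that has already been cut supplies $k_{v\to u}$, and an uncut edge entering $U_{xy}$ supplies a point mass.

We have $k_{v\to u}\in S^r_{v\to u}\subseteq S^{r-i}_{v\to u}$ for $0\le i\le r$. By downward induction on $i$, every message used which leaves a vertex at distance $i$ from $\{x,y\}$ therefore lies in the corresponding set $S^{r-i}$. In particular $g\in S^r_{x\to y}$ and $g'\in S^r_{y\to x}$. Summing over the outside spins, we obtain
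\[
\hat\omega^-_{xy}\le\log\frac Z{Z'}+\log\ip{k_{x\to y}}{k_{y\to x}}\le\hat\omega^+_{xy},
\]
where $\hat\omega^\pm$ is defined like $\omega^\pm$, with $(S^r,k)$ in place of $(S,h)$.

\emph{Step 2: the other edges.} Let $W$ be the set of endpoints of the remaining edges, and cut these edges all at once. In the models before and after, all factors are at most $1$. Resetting the spins on $W$ to $\sip$ affects at most $\sum_{v\in W}(D_v+1)$ factors, each of which becomes at least $a$. Restricting either partition function to $\sigma_W\equiv\sip$ thus changes its logarithm by at most $C\sum_{v\in W}(D_v+1)$. In the two restricted sums, each of the edges in question contributes a constant in $[a^2,1]$. So this step changes the log-partition function by at most $C\sum_{v\in W}(D_v+1)$.

\emph{Step 3: limits.} We have shown that
\[
\log Z_{G_n}\le\sum_v\Phi^{\mathrm{vx}}_v(k)+\sum_{(xy)\text{ good}}\big\{\hat\omega^+_{xy}-\log\ip{k_{x\to y}}{k_{y\to x}}\big\}+C\sum_{v\in W}(D_v+1).
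\]
All terms are local. By \eqref{e:lb}, those of the middle sum are bounded by a constant depending only on $K$ and the specification. Take expectations and divide by $n$. Let $n\to\infty$, using uniform integrability. Then let $R\to\infty$, and then $r\to\infty$, using dominated convergence and the fact that the compact sets $S^r$ decrease to $S$. This gives
\begin{align*}
\limsup_n\phi_n\le{}&\E_\mu\Big[\Phi_o^{\mathrm{vx}}(h)+\frac12\sum_{j\in\pd o}\Ind{D_o,D_j\le K}\big\{\omega^+_{oj}(h)-\log\ip{h_{o\to j}}{h_{j\to o}}\big\}\Big]\\
&+C\,\E_\mu\Big[(D_o+1)\Ind{\max_{v\in\pd o\cup\{o\}}D_v>K}\Big].
\end{align*}
Letting $K\to\infty$ proves the upper bound, by Lemma \ref{l:int} and monotone convergence. The lower bound follows in the same way from $\hat\omega^-$.
\end{proof}

\subsection{Uniqueness and the independent set model}

\begin{proof}[Proof of the last assertion of Theorem \ref{t:main}]
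Let $g\in S_{x\to y}$ and $g'\in S_{y\to x}$. By compactness, these extend to a solution of the recursion on all directed edges pointing towards $(xy)$. The recursion then defines messages on the edges pointing away from $(xy)$, and we obtain a fixed point of $\BP$ on $T$. This fixed point determines a Gibbs measure \cite[Remark 1.13]{DMS}, whose marginal on $(xy)$ is proportional to $g(\sigma)\psi(\sigma,\sigma')g'(\sigma')$. Since $g'(\sip)>0$, the column $\sigma'=\sip$ of the marginal determines $g$.

Under uniqueness, each $S_{x\to y}$ is therefore a singleton $\{h_{x\to y}\}$. The family $h$ is the limit of the iterates of $\BP$ started from uniform messages. So it is measurable, it is the only fixed point, and $\omega^\pm(h)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:is}]
In terms of $u=h(0)$, the recursion is $u_{x\to y}=(1+\lambda\prod_{v\in\pd x\setminus y}u_{v\to x})^{-1}$. It is decreasing in each input, so every element of $S_{x\to y}$ lies between $h^0_{x\to y}$ and $h^1_{x\to y}$. If these agree a.s., then $h^0\in\mathcal H^\star_\mu$ and $\omega^\pm(h^0)=0$.
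\end{proof}

\section{Codes on graphs of large girth}\label{s:code}

Let $\kappa=2^{-k}$ with $k\ge1$, let $q=2^s$ with $s>k$, and put $\F=\F_q$ and $L=(1-\kappa)q$. Every function $\F\to\F$ is a polynomial of degree less than $q$. Those of degree less than $L$ form the Reed--Solomon code $\mathrm{RS}$.

Let $\sG$ be a $q$-regular graph in which the edges at each vertex are labeled bijectively by $\F$. The two labels of an edge may differ. The \emph{Tanner code} $\mathcal C(\sG)$ consists of the $y\in\F^{E(\sG)}$ whose restriction to the edges at each vertex belongs to $\mathrm{RS}$ \cite{Ta}. Counting constraints gives $\dim\mathcal C(\sG)\ge(1-2\kappa)|E(\sG)|$. We need a better bound, at fixed degree and unbounded girth.

\begin{ppn}\label{p:code}
Fix $\kappa$ and $\ep>0$. For all sufficiently large $q=2^s$ and every $N\ge1$, there is a bipartite graph $\sG$ as above, of girth greater than $2N$, with
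\[
\dim\mathcal C(\sG)\ge\big((1-\kappa)^2-\ep\big)|E(\sG)|.
\]
\end{ppn}

Reed--Solomon Tanner codes which beat constraint counting have been constructed in \cite{DLZ,KT,TZ}. Our use of unipotent matrix groups over a polynomial ring follows \cite{KO,DLZ}. The digit argument in the next lemma is adapted from the analysis of lifted codes by Guo, Kopparty and Sudan \cite{GKS}.

For $\varphi:\F\to\F$, let $\sE\varphi(z)$ be the coefficient of $\lambda^L$ in $\varphi(z+\lambda)$. By Lucas's theorem, for $i<q$ the number $\binom iL$ is odd exactly when $i\ge L$. So $\sE$ has kernel $\mathrm{RS}$ and rank $\kappa q$. For $f:\F^3\to\F$ and $t\in\F$, let $\sE_tf(z)$ be the coefficient of $\lambda^L$ in the polynomial of degree less than $q$ representing $\lambda\mapsto f(z+\lambda(1,t,t^2))$. For $k+2\ell\le s$, put
\[
\nu_\ell=2^{s-k-2\ell},\qquad d_\ell=2^{k+2\ell+1},\qquad\ep_\ell=(63/64)^\ell.
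\]

\begin{lem}\label{l:digit}
There is a subspace of $\F^{\F^3}$, of codimension $\ep_\ell q^3$, on which $t\mapsto\sE_t$ is a polynomial in $t^{\nu_\ell}$ of degree at most $d_\ell$.
\end{lem}

\begin{proof}
The monomials $z^i$ with $i\in\{0,\dots,q-1\}^3$ form a basis. Take the span of those for which, for some $e\in\{s-k-2,s-k-4,\dots,s-k-2\ell\}$, the binary digits in positions $e$ and $e+1$ vanish in all of $i_1,i_2,i_3$. This span has the stated codimension. For such a monomial,
\[
\sE_tz^i=\sum_j\binom{i_1}{j_1}\binom{i_2}{j_2}\binom{i_3}{j_3}\,t^{j_2+2j_3}z^{i-j},
\]
where the sum is over $j$ with $j_1+j_2+j_3=L+w(q-1)$ for some $w\in\{0,1,2\}$.

Consider a nonzero term. By Lucas's theorem, the digits $e$ and $e+1$ vanish in $j_1,j_2,j_3$. Their residues $r_1,r_2,r_3$ modulo $2^{e+2}$ are therefore less than $2^e$. Since $2^{e+2}$ divides $L$ and $q$, it divides $r_1+r_2+r_3+w$. This number is less than $3\cdot2^e$, so it is zero. Hence $w=0$, and $j_1,j_2,j_3$ are multiples of $\nu_\ell$. Finally $j_2+2j_3\le2q=d_\ell\nu_\ell$.
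\end{proof}

\begin{proof}[Proof of Proposition \ref{p:code}]
\emph{Step 1: the graph.} Let $\Gamma$ be the group of $4\times4$ matrices over $\F[x]/(x^{N+1})$ which are congruent to the identity $\mathrm I$ modulo $x$. Put
\[
Y(t)=\begin{pmatrix}1\\t\end{pmatrix}\begin{pmatrix}t&1\end{pmatrix}=Y_0+tY_1+t^2Y_2,\qquad\gamma_{t,u}(\lambda)=\mathrm I+\lambda x\,Y(t)\otimes Y(u).
\]
The matrices $Y_0,Y_1,Y_2$ are linearly independent. In characteristic two, a product $Y(t_1)\cdots Y(t_r)$ vanishes if and only if $t_i=t_{i+1}$ for some $i$. In particular $Y(t)^2=0$, and $\gamma_{t,u}$ is an injective homomorphism from $(\F,+)$ to $\Gamma$. Let $\Gamma_t=\gamma_{t,t}(\F)$.

The graph $\sG$ has left vertices $g\in\Gamma$ and right vertices $(t,g\Gamma_t)$. For each $g\in\Gamma$ and $t\in\F$, an edge $(g,t)$ joins $g$ to $(t,g\Gamma_t)$. This graph is $q$-regular. A cycle of length $2r$ gives a relation
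\[
\gamma_{t_1,t_1}(\lambda_1)\cdots\gamma_{t_r,t_r}(\lambda_r)=\mathrm I,\qquad\lambda_i\ne0,\quad t_i\ne t_{i+1}.
\]
If $r\le N$, the coefficient of $x^r$ on the left is $\lambda_1\cdots\lambda_r(Y(t_1)\cdots Y(t_r))^{\otimes2}\ne0$. So the girth exceeds $2N$.

\emph{Step 2: polynomial approximation.} For $f\in\F^\Gamma$, let $\sE_{t,u}f(g)$ be the coefficient of $\lambda^L$ in $\lambda\mapsto f(g\gamma_{t,u}(\lambda))$. The operator $\sE_{t,u}$ has rank $\kappa|\Gamma|$. For fixed $u$, the map
\[
(z_0,z_1,z_2)\mapsto\mathrm I+x(z_0Y_0+z_1Y_1+z_2Y_2)\otimes Y(u)
\]
embeds $\F^3$ as a subgroup of $\Gamma$. On each left coset of this subgroup, $\sE_{t,u}$ acts as $\sE_t$. Choose a set $J_\ell\subseteq\F$ of size $d_\ell+1$. By Lemma \ref{l:digit} and Lagrange interpolation, there are polynomials $Q^\ell_{t'}$, $t'\in J_\ell$, of degree at most $d_\ell$, such that
\begin{equation}\label{e:lagrange}
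\rank\Big(\sE_{t,u}-\sum_{t'\in J_\ell}Q^\ell_{t'}(t^{\nu_\ell})\,\sE_{t',u}\Big)\le\ep_\ell|\Gamma|\qquad\text{for all }t,u.
\end{equation}
The same holds with the roles of the two indices exchanged.

Choose $\ell$ with $\ep_\ell\le\ep/2$, and then $\ell'\ge\ell$ with $(d_\ell+1)\ep_{\ell'}\le\ep/2$. These choices do not depend on $q$. Put $d=2d_{\ell'}$ and $\theta(t)=t^{\nu_{\ell'}}$, and note that $\theta$ is a bijection of $\F$. The operator-valued polynomial
\[
Q(\theta)=\sum_{u'\in J_\ell}\sum_{t'\in J_{\ell'}}Q^\ell_{u'}\big(\theta^{4^{\ell'-\ell}}\big)\,Q^{\ell'}_{t'}(\theta)\,\sE_{t',u'}
\]
has degree at most $d$. Apply \eqref{e:lagrange} to $\sE_{t,t}$ in its second index, at level $\ell$. Then apply it to each of the $d_\ell+1$ operators $\sE_{t,u'}$ in its first index, at level $\ell'$. The result is
\begin{equation}\label{e:approx}
\rank\big(\sE_{t,t}-Q(\theta(t))\big)\le\ep|\Gamma|\qquad\text{for all }t\in\F.
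\end{equation}

\emph{Step 3: the dimension.} Label the edge $(g,t)$ by $\theta(t)$ at its left end. At each right vertex $(t,g\Gamma_t)$ fix a representative $g$, and label the edge $(g\gamma_{t,t}(\lambda),t)$ by $\lambda$. The words satisfying the left constraints are $y(\cdot,t)=f(\theta(t))$, where $f$ is a polynomial of degree less than $L$ with coefficients in $\F^\Gamma$. They form a space of dimension $L|\Gamma|$. The right constraints say that $\sE_{t,t}f(\theta(t))=0$ for all $t$.

Take $q$ so large that $L+d\le q$. First require $\sE_{t,t}f(\theta(t))=Q(\theta(t))f(\theta(t))$ for all $t$. By \eqref{e:approx}, this costs at most $\ep q|\Gamma|$ dimensions. Next impose the right constraints for $L+d$ values of $t$, at a cost of at most $\kappa(L+d)|\Gamma|$. The polynomial $Q(\theta)f(\theta)$ now has $L+d$ roots and degree less than $L+d$. It is therefore zero, and all right constraints hold. As $|E(\sG)|=q|\Gamma|$,
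\[
\dim\mathcal C(\sG)\ge\big((1-\kappa)^2-\ep-\kappa d/q\big)|E(\sG)|.
\]
Since $\ep$ is arbitrary and $d$ does not depend on $q$, the proposition follows.
\end{proof}

\section{Application to Galton--Watson limits}\label{s:gw}

Throughout this section $\mu$ and $\delta$ are as in Theorem \ref{t:gw}. Each vertex of the graph $\sG$ will be represented by a subtree of $G_n$. A spin will point to particular neighbors by naming their \emph{colors}, which are given by the classical color refinement procedure, truncated at large degrees.

\subsection{Colors}

Fix integers $K,R$, and put $c^0_v=\min(D_v,K)$. If $D_v\ge K$, we call $v$ \emph{large} and put $c^j_v=K$ for all $j$. Otherwise $v$ is \emph{small}, and
\[
c_v^j=(c_v^{j-1},n_v^j),\qquad\text{where }n^j_v(c)=\#\{u\in\pd v:c_u^{j-1}=c\}.
\]
Write $c_v=c_v^{R+1}$, and let $\cK$ be the finite set of its possible values. Each element of $\cK$ determines colors $c^j$ and vectors $n^j$ for all $j\le R+1$. For the large color we set $n^j=0$.

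An edge $(uv)$ is \emph{usable} if both its ends are small and $n_v^{R+1}(c_u^R)=n_u^{R+1}(c_v^R)=1$. We also \emph{mark} each edge independently with probability $\eta$, and give each marked edge a uniformly random orientation. A \emph{cluster} is a component of the graph of usable unmarked edges.

\begin{lem}\label{l:perc}
One can choose $K,R$ and $0<\eta<\delta/(2\E_\mu D_o)$ so that, with positive probability, the root of $T$ lies on a marked usable edge whose two ends are in infinite clusters.
\end{lem}

\begin{proof}
Let $\tau_j(u\to v)$ be the isomorphism class of $T_{u\to v}$ truncated at depth $j$. Suppose first that $K=\infty$. Then $\tau_{j+1}(u\to v)$ is a function of $(c_u^j,c_v^j)$. This is clear for $j=0$. It follows in general by induction, because $\tau_{j+1}(u\to v)$ is the multiset $\{\tau_j(w\to u):w\in\pd u\}$ with one copy of $\tau_j(v\to u)$ removed. Consequently, if $u,u'\in\pd v$ have the same colors at all levels, then $T_{u\to v}\cong T_{u'\to v}$.

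By irregularity, all atoms of the offspring law are at most some $p<1$. The probability that the first $j$ generations have prescribed positive sizes is then at most $p^j$. So two independent Galton--Watson trees are a.s.\ not isomorphic if one of them is infinite. Call $(uv)$ a \emph{backbone} edge if $T_{u\to v}$ and $T_{v\to u}$ are both infinite. We conclude that a.s.\ each backbone edge is usable once $R$ is large and $K$ is large given $R$.

Let $B$ be the set of endpoints of backbone edges. A vertex of $B$ lies on at least two backbone edges. By supercriticality, the root lies on at least three with positive probability. So the expected backbone degree of the root exceeds $2\P(o\in B)$. By dominated convergence, for suitable $R,K$ and small $\eta$ the same is true of its expected degree in the forest of usable unmarked backbone edges.

This forest contains a bi-infinite path with positive probability. Otherwise we could orient each infinite component towards its unique end, and each finite component towards a uniformly chosen vertex. All out-degrees would be at most one, and mass transport would bound the expected degree by $2\P(o\in B)$.

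So with positive probability the root lies on a usable edge whose two ends are joined to infinity by other usable unmarked edges. This property does not involve the mark of the edge itself, and the lemma follows.
\end{proof}

We fix such $K,R,\eta$. Next we show that a pair interaction can force the vertices to declare their true colors. A \emph{declaration} is an assignment $v\mapsto\tilde c_v\in\cK$. We write $\tilde c^j_v$ and $\tilde n_v^j$ for the data determined by $\tilde c_v$.

\begin{lem}\label{l:force}
There are functions $\bar w:\cK\to\mathbb R$ and $w:\cK^2\to\mathbb R$ such that $U_v(\tilde c)=\bar w(\tilde c_v)+\sum_{u\in\pd v}w(\tilde c_v,\tilde c_u)$ has the following property. For every random declaration on $T\sim\mu$ such that $(T,o,\tilde c)$ is unimodular,
\[
\E U_o(\tilde c)\le u_\star-\E\big[(1+D_o)\Ind{\tilde c_o\ne c_o}\big],\qquad\text{where }u_\star=\E_\mu U_o(c).
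\]
\end{lem}

\begin{proof}
The functions
\[
U_v^0(\tilde c)=2D_v\tilde c^0_v-(\tilde c_v^0)^2,\qquad U^j_v(\tilde c)=2\sum_{u\in\pd v}\tilde n^j_v(\tilde c_u^{j-1})-\|\tilde n_v^j\|_2^2\quad(1\le j\le R+1)
\]
have the required form. Put $\Delta_j=\E[U^j_o(c)-U_o^j(\tilde c)]$ and $N_j=\E[(1+D_o)\Ind{\tilde c_o^j\ne c_o^j}]$. If $\tilde c_o^0\ne c^0_o$, then
\[
U_o^0(c)-U_o^0(\tilde c)=(D_o-\tilde c^0_o)^2-(D_o-c^0_o)^2\ge(1+D_o)/(K+1).
\]
Hence $\Delta_0\ge N_0/(K+1)$.

For $j\ge1$, consider the event that the level-$(j-1)$ declaration is wrong at $o$, or that $o$ is small and it is wrong at a neighbor of $o$. By mass transport, the expectation of $1+D_o$ on this event is at most $(K+1)N_{j-1}$. Also $|U_o^j|\le K^2(1+2D_o)$. Off this event there are two cases. If $o$ is large, its declaration is correct and $U_o^j(c)=U_o^j(\tilde c)=0$. If $o$ is small, then
\[
U_o^j(c)-U_o^j(\tilde c)=\|\tilde n_o^j-n_o^j\|_2^2\ge\Ind{\tilde c^j_o\ne c_o^j}.
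\]
Thus $\Delta_j\ge N_j/(K+1)-C_KN_{j-1}$. Take $U=\sum_j\lambda_jU^j$, with $\lambda_{R+1}=K+1$ and $\lambda_{j-1}=(K+1)C_K\lambda_j$. Then $\sum_j\lambda_j\Delta_j\ge N_{R+1}$.
\end{proof}

\subsection{The specification}

Let $\kappa,q,\F$ be as in Section \ref{s:code}. Their values will be chosen later. For $A\subseteq\F$, let $\mathrm{RS}(A)$ be the space of words of $\mathrm{RS}$ that vanish outside $A$. A nonzero word of $\mathrm{RS}$ has more than $\kappa q$ nonzero entries. Hence
\begin{equation}\label{e:half}
\text{if $|A|\le2\kappa q$, a word of $\mathrm{RS}(A)$ is determined by any $\lfloor|A|/2\rfloor$ of its entries in $A$.}
\end{equation}

\begin{dfn}
A \emph{plan} is a triple $\xi=(\tilde c,A,\rho)$. Here $\tilde c\in\cK$, the set $A\subseteq\F$ has at most $2\kappa q$ elements, and $\rho$ maps $A$ into the set of level-$R$ colors $c$ with $\tilde n^{R+1}(c)\ge1$. Let $\Xi$ be the set of plans. Given an integer $m\ge1$, a \emph{spin} is a pair $\sigma=(\xi,y)$ with $\xi\in\Xi$ and $y\in\mathrm{RS}(A)^m$. We regard $y$ as a function $\F\to\F^m$.

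For spins $\sigma_u,\sigma_v$, put $A_{v\to u}=\rho_v^{-1}(\tilde c_u^R)$ and $A_{u\to v}=\rho_u^{-1}(\tilde c_v^R)$. The two spins are \emph{compatible} in the following cases only:
\begin{enumerate}
\item[(i)] both of these sets are empty;
\item[(ii)] $A_{v\to u}=\{z\}$ and $A_{u\to v}=\{z'\}$ are singletons, and $y_v(z)=y_u(z')$;
\item[(iii)] the two sets are neither both empty nor both singletons, $A_u=A_v$ is their disjoint union, and $y_u=y_v$.
\end{enumerate}
\end{dfn}

Informally, $\rho_v(z)$ names the neighbor to which coordinate $z$ is routed. Rule (iii) copies a local codeword along a subtree, and rule (ii) compares one coordinate of two local codewords. For $\beta>0$, define a strictly positive specification by
\begin{align*}
\log\vpsi(\sigma_v)&=\beta\bar w(\tilde c_v),\\
\log\psi(\sigma_u,\sigma_v)&=\beta\big[w(\tilde c_u,\tilde c_v)+w(\tilde c_v,\tilde c_u)-\Ind{\sigma_u,\sigma_v\text{ incompatible}}\big].
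\end{align*}

\begin{ppn}\label{p:bethe}
There is a constant $C_0$, independent of $m$, such that $\Phi^+_\mu\le\beta u_\star+C_0$ for every $m$ and all sufficiently large $\beta$ (depending on $m$).
\end{ppn}

\begin{proof}
We distribute the entropy of a vertex among its edges. Order $\F$ arbitrarily. For a random $y\in\mathrm{RS}(A)^m$ with $|A|\le2\kappa q$, and for $z\in A$, put
\[
e_z=\tfrac12H\big(y(z)\mid y(z'),\,z'<z\big)+\tfrac12H\big(y(z)\mid y(z'),\,z'>z\big).
\]
At least $\lfloor|A|/2\rfloor$ elements of $A$ lie on one side of $z$. By \eqref{e:half}, one of the two terms therefore vanishes. Together with the chain rule, this gives
\begin{equation}\label{e:share}
\sum_{z\in A}e_z=H(y),\qquad e_z\le\tfrac12H(y(z)).
\end{equation}
For a law $b$ on $\X$, let $e_z(\xi)$ be this quantity computed conditionally on the plan $\xi$. For a level-$R$ color $c$, put
\[
f_c(b)=\sum_\xi b(\xi)\sum_{z\in\rho^{-1}(c)}e_z(\xi).
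\]
This is a continuous nonnegative function of $b$. When $v$ declares its true color, every value of $\rho_v$ is the level-$R$ color of some neighbor. Therefore
\begin{equation}\label{e:vertex}
H(b_v)\le\log|\Xi|+b_v(\tilde c_v\ne c_v)\log|\X|+\sum_{u\in\pd v}f_{c_u^R}(b_v).
\end{equation}

Call $(\sigma_u,\sigma_v)$ \emph{proper} if the two spins are compatible and declare the true colors $c_u,c_v$. We claim that every law $b_{uv}$ supported on proper pairs satisfies
\begin{equation}\label{e:edge}
f_{c_u^R}(b_v)+f_{c_v^R}(b_u)-I(b_{uv})\le2q\log|\Xi|.
\end{equation}
To see this, condition on both plans instead of one. Each conditional entropy decreases by at most $\log|\Xi|$ on average, so each of the two terms $f$ decreases by at most $q\log|\Xi|$. Given both plans, the resulting sum is at most the conditional mutual information of $y_u$ and $y_v$. Indeed, in case (i) it is zero. In case (ii) it is at most the entropy of the common symbol, by \eqref{e:share}. In case (iii) it equals the entropy of the common word, again by \eqref{e:share}. Since $I(y_u;y_v\mid\xi_u,\xi_v)\le I(b_{uv})$, the claim follows.

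There are finitely many pairs $(c_u,c_v)$, and the left side of \eqref{e:edge} is continuous on the compact set of all laws $b_{uv}$. So for all large $\beta$ and \emph{every} $b_{uv}$,
\begin{equation}\label{e:soft}
f_{c_u^R}(b_v)+f_{c_v^R}(b_u)-I(b_{uv})\le2q\log|\Xi|+1+\beta\,b_{uv}(\text{not proper}).
\end{equation}
We also take $\beta\ge\log|\X|$.

Now let $b$ be a belief field. Sample spins from the Markov chain on $T$ with these vertex and edge marginals. The resulting declaration is unimodular. Lemma \ref{l:force} and mass transport give
\[
\E\Big[b_o(\log\vpsi)+\frac12\sum_{j\in\pd o}b_{oj}(\log\psi)\Big]\le\beta u_\star-\beta\,\E\Big[b_o(\tilde c_o\ne c_o)+\frac12\sum_{j\in\pd o}b_{oj}(\text{not proper})\Big].
\]
Bound the entropy terms of \eqref{e:plus} by \eqref{e:vertex}, symmetrize the sum over edges by mass transport, and apply \eqref{e:soft}. This proves the proposition with $C_0=\log|\Xi|+(q\log|\Xi|+\frac12)\E_\mu D_o$.
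\end{proof}

\subsection{Planting the code}\label{s:plant}

The \emph{type} of an oriented edge $u\to v$ is the pair
\[
\big(\tau_{R+2}(u\to v),\ \tau_{R+2}(v\to u)\big).
\]
In a finite graph it is read in the universal cover. It determines $c_u$ and $c_v$, and hence whether the edge is usable. We shall exchange the ends of edges of equal type, as in the generalized configuration model of Bordenave and Caputo \cite{BC}.

There are countably many types, so the event of Lemma \ref{l:perc} has positive probability for marked edges of one particular type. Fix such a type. Sever every marked edge of this type into two half-edges, an \emph{out-port} at its tail and an \emph{in-port} at its head.

Given $G_n^0$, fix marks for which the marked graphs converge locally to the marked tree. Such marks exist by a second moment computation for independent marks. Let $P_n$ be the number of severed edges. Then $P_n/n\to\varpi$ for a constant $0<\varpi<\delta/2$. By Lemma \ref{l:perc} there is also a constant $a_0>0$ with the following property. For each $M$ and all large $n$, at least $a_0n$ out-ports and at least $a_0n$ in-ports are attached to clusters with at least $M$ vertices. Neither $\varpi$ nor $a_0$ depends on the sequence $G^0_n$. Put $\alpha_0=a_0/(6K)$.

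\begin{lem}\label{l:pieces}
For every $q$ and all large $n$, the clusters of $G_n^0$ contain vertex-disjoint trees, called left and right \emph{pieces}, with at least $\alpha_0P_n/q$ of each kind, such that every left piece carries at least $q$ out-ports and every right piece at least $q$ in-ports.
\end{lem}

\begin{proof}
Consider a finite rooted tree with degrees less than $K$ and integer vertex weights in $[0,K]$. Repeatedly detach a minimal subtree of descendants of weight at least $q$. Each detached tree has weight at most $K+K(q-1)=Kq$, and the remainder has weight less than $q$.

First apply this procedure with unit weights, and with $M=\lceil6q/a_0\rceil$ in place of $q$, to a spanning tree of each cluster with at least $M$ vertices. Join the remainder to the last detached tree. This partitions these clusters into at most $n/M$ trees, each with at most $(K+1)M$ vertices.

Declare each of these trees left or right by a fair coin. By Chebyshev's inequality, for some outcome the left trees carry at least $a_0n/3$ out-ports and the right trees at least $a_0n/3$ in-ports. Apply the procedure again inside each tree, with weights counting these ports. This produces at least $(a_0n/3-qn/M)/(Kq)\ge\alpha_0n/q$ pieces of each kind.
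\end{proof}

It is essential that $\alpha_0$ does not depend on $q$. Choose $\kappa=2^{-k}\le\min(\alpha_0/2,1/4)$, and put
\[
\alpha=2\kappa-\kappa^2/2.
\]
Then choose $q$ so large that Proposition \ref{p:code} holds with $\ep=\kappa^2/8$, and that
\begin{equation}\label{e:binom}
\P\big(1+\mathrm{Bin}(q-1,\alpha)>2\kappa q\big)\le\kappa^2/16.
\end{equation}
Let $\sG_n$ be a disjoint union of copies of the graph of Proposition \ref{p:code}, with $N=N_n\to\infty$ so slowly that one copy has $o(n)$ edges. Choose the number of copies so that $\alpha_n=|E(\sG_n)|/P_n$ satisfies $\alpha_n\le\alpha$ and $\alpha_n\to\alpha$.

Select $|E(\sG_n)|/q$ left pieces and as many right pieces, and forget the others. Call $q$ of the out-ports of each left piece, and $q$ of the in-ports of each right piece, \emph{special}. All other ports are \emph{ordinary}. Thus a fraction $\alpha_n$ of the ports of each kind is special. We now join out-ports to in-ports as follows.
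\begin{enumerate}
\item Match the left and right pieces uniformly at random with the left and right vertices of $\sG_n$. Match the special ports of each piece uniformly at random with the edges at its vertex.
\item \emph{Retain} each edge of $\sG_n$ independently with probability $\alpha_n$. For each retained edge, join the two corresponding special ports.
\item Join the remaining special ports to distinct, uniformly chosen ordinary ports of the opposite kind. This is possible because $\alpha_n\le1/2$.
\item Join the remaining ordinary ports by a uniform bijection.
\end{enumerate}
Let $G_n$ be the resulting multigraph. It has the same degrees as $G_n^0$, and differs from it in at most $2P_n\le\delta n$ edges. The new partner of each port has the same type as its old partner. By induction on the level, every vertex has the same colors in $G_n$ as in $G_n^0$. In particular, all edges joining two ports are usable.

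\begin{lem}\label{l:lwc}
$G_n\lwc\mu$.
\end{lem}

\begin{proof}
Explore a ball of fixed radius about a uniform vertex, revealing the partner of a port only when it is reached. We claim that the successive partners are asymptotically independent, and uniform among the ports of the opposite kind.

Suppose that boundedly many partners have been revealed, and that the next port is an out-port; in-ports are treated in the same way. Suppose first that it is ordinary. Step (3) assigns $(\alpha(1-\alpha)+o(1))P_n$ special in-ports to the $(1-\alpha_n)P_n$ ordinary out-ports. So its partner is special with probability $\alpha+o(1)$, and by symmetry the partner is asymptotically uniform within its class.

Suppose next that it is special. Its edge in $\sG_n$ is retained with probability $\alpha+o(1)$. If it is not retained, the partner is an asymptotically uniform ordinary port. Otherwise, note that the part of $\sG_n$ explored so far consists of boundedly many bounded trees, placed at asymptotically independent uniform locations. The graph $\sG_n$ has bounded degree and diverging girth. So with probability $1-o(1)$ the edge leads to a new vertex, and by step (1) the partner is an asymptotically uniform special port. Since special ports make up a fraction $\alpha+o(1)$ of the total, the claim follows.

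Balls of fixed radius in $G_n^0$ have $o(n)$ vertices, uniformly, so the neighborhoods of the revealed ports are disjoint with probability $1-o(1)$. The local limit of $G_n$ is therefore built as follows. Start from the component of the root in the severed tree. At each port, attach an independent copy of the component seen from a typical port of the opposite kind, and repeat.

It remains to check that this tree has law $\mu$. Orient the edges of $T$ away from the root, and condition on the types and marks of all edges down to depth $r$. This information involves the subtrees below depth $r$ only through their truncations at depth $R+2$. These subtrees are thus independent Galton--Watson trees, each conditioned on its truncation. It follows that $T$, with its types and marks, is a multitype branching process. Moreover, seen from a typical edge, $T$ consists of two independent Galton--Watson trees. Hence the component seen from a typical port is this branching process, started from the type of that port and stopped at severed edges. By the branching property, the recursive construction reproduces $\mu$. Uniform integrability holds because the degrees are unchanged.
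\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gw}]
Call a retained edge of $\sG_n$ \emph{active} if each of its ends lies on at most $2\kappa q$ retained edges. By \eqref{e:binom}, the expected number of active edges is at least $(\alpha_n-\kappa^2/8)|E(\sG_n)|$. Let $\mathcal C_n$ be the space of words of $\mathcal C(\sG_n)$ supported on active edges. By Proposition \ref{p:code}, the codimension of $\mathcal C(\sG_n)$ is at most $(2\kappa-\kappa^2+\kappa^2/8)|E(\sG_n)|$. Therefore
\begin{equation}\label{e:dim}
\E\dim\mathcal C_n\ge\big(\kappa^2/4-o(1)\big)|E(\sG_n)|=(c_1-o(1))n,\qquad c_1=\kappa^2\alpha\varpi/4.
\end{equation}

To each $y\in\mathcal C_n^m$ we associate a spin configuration on $G_n$. Every vertex declares its true color, and vertices outside the pieces take $A=\varnothing$. Consider the piece matched with a vertex $x$ of $\sG_n$. Let $A_x\subseteq\F$ be the set of labels of the active edges at $x$, and let $y_x\in\mathrm{RS}(A_x)^m$ be the restriction of $y$ to the edges at $x$. Each $z\in A_x$ corresponds to a port of the piece. A vertex $v$ of the piece receives the spin $((c_v,A_x,\rho_v),y_x)$. Here $\rho_v(z)$ is the level-$R$ color of the vertex following $v$ on the path which runs through the piece to port $z$ and then across it.

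All edges of $G_n$ are compatible. To check this, note that each $\rho_v$ points only along usable edges. So $A_{v\to u}$ consists exactly of the labels whose path leaves $v$ through $u$. An edge coming from an active edge of $\sG_n$ then satisfies rule (ii). On an edge of a piece, the two sets partition $A_x$. So rule (i) or (iii) holds unless both sets are singletons. In that case $|A_x|=2\le\kappa q$, so $y_x=0$ and rule (ii) holds. Every other edge satisfies rule (i).

Different words $y$ give different configurations. Hence
\[
\log Z_{G_n}\ge\beta\sum_vU_v(c)+m\log q\cdot\dim\mathcal C_n.
\]
By Lemma \ref{l:lwc}, the expected number of loops and parallel edges in $G_n$ is $o(n)$. We delete them. This preserves the local limit, and it changes $\phi_n$ by $o(1)$ because $\psi>0$. Since $|U_v|\le C(1+D_v)$, local convergence and \eqref{e:dim} give
\[
\liminf_{n\to\infty}\phi_n\ge\beta u_\star+c_1m\log q.
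\]
Given $m$, choose $\beta$ as in Proposition \ref{p:bethe}. Then
\[
\liminf_{n\to\infty}\phi_n-\Phi^+_\mu\ge c_1m\log q-C_0,
\]
while $\log|\X|\le\log|\Xi|+mq\log q$. The quantities $c_1,C_0,q,|\Xi|$ depend neither on $m$ nor on the sequence $G_n^0$, and $|\X|\to\infty$ with $m$. So the theorem holds with $c_0=c_1/(2q)$ for all large $m$.
\end{proof}

\end{document}
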